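\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hP}{\hat{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}
\title[Strong hypergroups on an interval]{Strong hypergroups on an
interval and exceptional Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A commutative hypergroup is called strong if its characters again form
a hypergroup. We show that the Jacobi hypergroups are not the only
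strong hypergroups on a compact interval: in every codimension there
is a continuous family of them whose characters are exceptional Jacobi
polynomials. We also prove a converse, with no assumption of
smoothness or polynomiality: in a suitable coordinate, the characters
of any strong hypergroup on a compact interval are classical or
exceptional Jacobi polynomials. On the half-line the same method leaves
only the Bessel--Kingman hypergroups.
\end{abstract}
\maketitle

\section{Introduction}

The Jacobi polynomials $R_n=P_n^{(\alpha,\beta)}/P_n^{(\alpha,\beta)}(1)$
behave like the characters of an abelian group in both of their
variables. By theorems of Gasper \cite{Ga1,Ga2}, if
$\alpha\geq\beta>-1$ and either $\beta\geq-1/2$ or $\alpha+\beta\geq0$,
then
\begin{align}
 R_n(x)R_n(y)&=\int_{-1}^1R_n\,d\sigma_{x,y},\label{eq:product}\\
 R_l(x)R_n(x)&=\sum_k g(l,n,k)R_k(x),\label{eq:linear}
\end{align}
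where $\sigma_{x,y}$ is a probability measure independent of $n$, and
the sum is finite with nonnegative coefficients. The first formula
makes $[-1,1]$ a hypergroup, and the second makes its set of characters
a hypergroup too. Hypergroups with this property are called
\emph{strong}. They are the ones for which Pontryagin duality can be
formulated \cite{J,BH,Z2}.

Hypergroups on one-dimensional spaces were studied by Schwartz \cite{S}
and Zeuner \cite{Z1}. On the line and the circle there are only the
groups. On a compact interval, by contrast, the eigenfunctions of
infinite-dimensional classes of Sturm--Liouville problems satisfy
\eqref{eq:product}; see Achour and Trim\`eche \cite{AT}, Connett,
Markett and Schwartz \cite{CMS}, and Bakry and Huet \cite{BaH}. Under
regularity conditions, every hypergroup on a compact interval comes from
such a problem \cite{CS2}.

Much less is known when both formulas are required. The closest earlier
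result is that of Connett and Schwartz \cite{CS1}: if the characters are
polynomials, one of each degree, then they solve a differential equation
covered by Bochner's theorem \cite{Bo}, and so they are Jacobi
polynomials. For characterizations of this kind see also \cite{Z2} and
\cite[\S3.6]{BH}. To our knowledge, no strong hypergroup on a compact
interval other than those of Jacobi has been found, and the general
question has remained open:
\begin{quote}
\textit{Are the Jacobi hypergroups the only strong hypergroups on a
compact interval? If not, what can the characters be?}
\end{quote}

The answer to the first part is negative, and the answer to the second
is given by the exceptional orthogonal polynomials of G\'omez-Ullate,
Kamran and Milson \cite{GKM}, in which finitely many degrees are absent.
We show that the characters always span a subalgebra of finite
codimension in a polynomial ring, and that this subalgebra can be
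proper. The main step is to continue the characters beyond the identity
of the hypergroup. There they are all positive, and the positivity in
\eqref{eq:linear} forces them to grow like powers of one another.

The main result, Theorem \ref{thm:main}, is stated in Section
\ref{sec:def}. Section \ref{sec:pos} proves \eqref{eq:product} and
\eqref{eq:linear} for the new examples. Section \ref{sec:SL} derives a
differential equation from the axioms of a strong hypergroup, and
Section \ref{sec:proof} proves the theorem. Section \ref{sec:prop} gives
some further properties of the examples.

\section{Definitions and main results}\label{sec:def}

Hypergroups are understood in the sense of Jewett \cite{J,BH}. A
hypergroup on $[0,1]$ or $[0,\infty)$ is hermitian and its identity is
an endpoint \cite{Z1}, \cite[\S3.4]{BH}, so the following definition
suffices.

\begin{definition}
A \emph{hermitian hypergroup} is a locally compact Hausdorff space $K$
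with a commutative, associative convolution of bounded measures such
that
\begin{itemize}
\item[(i)] $\delta_x*\delta_y$ is a compactly supported probability
measure, weakly continuous in $(x,y)$, and general convolutions are
obtained from these by integration;
\item[(ii)] $\supp(\delta_x*\delta_y)$ is continuous in $(x,y)$ for the
Michael topology (the Hausdorff distance, if $K$ is metric);
\item[(iii)] there is an identity $\delta_e$, and
$e\in\supp(\delta_x*\delta_y)$ if and only if $x=y$.
\end{itemize}
A \emph{character} is a bounded continuous function $\chi$ with
$\chi(e)=1$ and $\int\chi\,d(\delta_x*\delta_y)=\chi(x)\chi(y)$. The
characters form a space $\hK$ under locally uniform convergence. We call
$K$ \emph{strong} if $\hK$ is a hermitian hypergroup with identity $1$
in such a way that
\[
 \chi_1(x)\chi_2(x)=\int_{\hK}\chi(x)\,
 d(\delta_{\chi_1}*\delta_{\chi_2})(\chi).
\]
\end{definition}

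We use the following standard facts \cite{J}, \cite[Chapters 1--2]{BH}.
\begin{enumerate}
\item[(H1)] There is a translation invariant (Haar) measure $\omega$,
unique up to a factor. It has full support, it is finite only if $K$ is
compact, and $\omega(dx)(\delta_t*\delta_x)(dy)$ is symmetric in $x,y$.
\item[(H2)] Characters take values in $[-1,1]$. A bounded measure is
determined by its integrals against them. A closed subhypergroup with
nonempty interior is open.
\item[(H3)] If $K$ is compact, then $\hK$ is discrete and is an
orthogonal basis of $L^2(\omega)$. If $K$ is strong, its Plancherel
measure is a Haar measure of $\hK$.
\end{enumerate}

The \emph{Bessel--Kingman hypergroup} of index $\alpha\geq-1/2$ is the
strong hypergroup on $[0,\infty)$ with characters $j_\alpha(kr)$,
$k\geq0$, where $j_\alpha(r)={}_0F_1(;\alpha+1;-r^2/4)$; see \cite{Ki,BH}.

\subsection{Exceptional Jacobi hypergroups}
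Let $\alpha,\beta>-1$ and let $\tau$ be a real polynomial with no zero
in $[-1,1]$. Put
\begin{align}
 W(z)&=\frac{(1-z)^\alpha(1+z)^\beta}{\tau(z)^2},\label{eq:W}\\
 Tf&=(1-z^2)f''+\Big(\beta-\alpha-(\alpha+\beta+2)z
       -2(1-z^2)\frac{\tau'}{\tau}\Big)f',\label{eq:T}
\end{align}
so that $Tf=W^{-1}\big((1-z^2)Wf'\big)'$.

\begin{definition}
An \emph{$X_m$-Jacobi hypergroup}, $m\geq0$, is a hypergroup on $[-1,1]$
with identity $1$ and Haar measure $W\,dz$ of the form \eqref{eq:W},
whose characters are polynomial eigenfunctions of $T$ with distinct
degrees, exactly $m$ degrees being absent. We call $m$ the
\emph{codimension}.
\end{definition}

Write $P_n=P_n^{(\alpha,\beta)}$ and $\mu_n=n(n+\alpha+\beta+1)$. An
explicit system of eigenfunctions is available when $\tau$ has degree
$m$ and satisfies the Jacobi equation with parameters
$(-\alpha-1,-\beta-1)$:
\begin{equation}\label{eq:tau}
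\begin{gathered}
 J\tau:=(1-z^2)\tau''+\big(\alpha-\beta+(\alpha+\beta)z\big)\tau'
 =\kappa\tau,\\
 \kappa=m(\alpha+\beta+1-m).
\end{gathered}
\end{equation}
Provided that $\mu_n+\kappa\neq0$, we then set
\begin{equation}\label{eq:hP}
 \hP_0=1,\qquad
 \hP_n=\frac{\mu_n\tau P_n+(1-z^2)\tau'P_n'}{\mu_n+\kappa},\quad n\geq1.
\end{equation}
Let $DQ=(1-z^2)Q'+(\beta-\alpha-(\alpha+\beta+2)z)Q$, so that
$DP_n'=-\mu_nP_n$. For arbitrary $\tau$, direct differentiation shows
that if $f'=\tau Q$, then
\begin{equation}\label{eq:darboux}
 Tf=\tau\,DQ-(1-z^2)\tau'Q,\qquad (Tf)'=\tau\,(DQ)'-(J\tau)\,Q.
\end{equation}
With $Q=P_n'$ and \eqref{eq:tau}, this gives
\begin{equation}\label{eq:hPprop}
 \hP_n'=\tau P_n',\qquad T\hP_n=-(\mu_n+\kappa)\hP_n,\qquad n\geq1.
\end{equation}
The degrees of the $\hP_n$ are thus $0,m+1,m+2,\dots$.

\subsection{Exceptional Gegenbauer polynomials}
Let
\begin{equation}\label{eq:range}
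 m\geq2\ \text{ be even},\qquad \nu\geq m,\qquad
 \alpha=\beta=\nu-\tfrac12 .
\end{equation}
Then $\mu_n=n(n+2\nu)$ and $\kappa=m(2\nu-m)$, and \eqref{eq:tau} is
solved by the even polynomial
\begin{equation}\label{eq:taucoef}
 \tau=\sum_{j=0,2,\dots,m}t_jz^j,\qquad t_0=1,\quad
 t_{j+2}=\frac{(m-j)(2\nu-m-j)}{(j+1)(j+2)}\,t_j .
\end{equation}
All the $t_j$ are positive. Hence $\tau>0$ on $\R$ and $\hP_n(1)>0$.

\begin{definition}
The \emph{$X_m$-Gegenbauer polynomials} are $R_n=\hP_n/\hP_n(1)$,
$n\geq0$, with the data \eqref{eq:range} and \eqref{eq:taucoef}.
\end{definition}

\begin{thm}\label{thm:main}
For every even $m\geq2$ and every real $\nu\geq m$, the
$X_m$-Gegenbauer polynomials are the characters of a strong
$X_m$-Jacobi hypergroup. The even ones, as polynomials in $2z^2-1$, are
the characters of a strong $X_{m/2}$-Jacobi hypergroup. No two of these
hypergroups are isomorphic, and none is isomorphic to a Jacobi
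hypergroup.

Conversely, every strong hypergroup on a compact interval is isomorphic
to an $X_m$-Jacobi hypergroup for some $m\geq0$. If the corresponding
$\tau$ has no multiple zero, then it has degree $m$ and satisfies
\eqref{eq:tau}, and the characters are the polynomials \eqref{eq:hP} up
to normalization. Every strong hypergroup on $[0,\infty)$ is isomorphic
to a Bessel--Kingman hypergroup.
\end{thm}

\noindent We add some comments on the statement.
\begin{enumerate}
\item[i)] A constant $\tau$ gives the Jacobi polynomials. In contrast
with \cite{CS1,CS2}, both the differential equation and the polynomial
form of the characters are conclusions.
\item[ii)] By \cite{GGM}, a second order operator with polynomial
eigenfunctions of all but finitely many degrees is connected to a
classical one by finitely many Darboux transformations. This therefore
applies to every strong hypergroup on a compact interval.
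\item[iii)] The polynomials \eqref{eq:hP} are not new. They come from a
state-adding Darboux transformation (compare \cite{Q}), and related
algebras occur as quasi-invariants of planar arrangements \cite{FJ}.
What is new is their positivity properties.
\item[iv)] The theorem does not list all the triples
$(\alpha,\beta,\tau)$ that occur. We do not claim that $\nu\geq m$ is
optimal, and we do not decide whether $\tau$ can have a multiple zero.
\item[v)] The half-line is included because it needs little extra work;
compare \cite{Z2}. Compact support in the dual convolution is essential
there, as the Jacobi functions show \cite{FK}.
\end{enumerate}

\section{Positivity properties of the $X_m$-Gegenbauer polynomials}
\label{sec:pos}

In this section \eqref{eq:range} and \eqref{eq:taucoef} are in force.
By \eqref{eq:hPprop}, the span of the $R_n$ is
\[
 \cA_\tau=\{f\in\R[z]\mid \tau\text{ divides }f'\}.
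\]
This is an algebra. It contains the strictly increasing function $R_1$,
so it is dense in $C[-1,1]$. The $R_n$ have distinct eigenvalues, and
hence they are an orthogonal basis of $L^2(W\,dz)$.

\begin{prop}\label{prop:lin}
Every product $R_lR_n$ is a finite linear combination of the $R_k$ with
nonnegative coefficients. The coefficient of $R_0$ is positive if and
only if $l=n$.
\end{prop}

\begin{proof}
The last assertion follows from orthogonality. Let $l\geq n\geq1$. By
Dougall's formula, Gegenbauer polynomials with a positive parameter have
nonnegative linearization coefficients \cite[Lecture 5]{As}. Thus
\[
 P_lP_n=\sum_{k=l-n}^{l+n}g_kP_k,\qquad g_k\geq0.
\]
The same fact for the parameter $\nu+1$ shows that the cone $\cC$ of
nonnegative combinations of $P_1',P_2',\dots$ is closed under products.
It contains $1$ and $z$. By \eqref{eq:hPprop} it suffices to show that
$(\hP_l\hP_n)'/\tau\in\cC$.

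Put $a=\mu_l$, $b=\mu_n$, and
\[
 G=P_l'P_n',\qquad U=bP_l'P_n+aP_lP_n',\qquad
 \tilde\tau=(1-z^2)\tau'+mz\tau .
\]
From \eqref{eq:hP} and \eqref{eq:hPprop} we get
\begin{gather*}
 (a+\kappa)(b+\kappa)\frac{(\hP_l\hP_n)'}{\tau}
 =\tau B+(a+b+2\kappa)\,\tilde\tau G,\\
 B:=ab\,(P_lP_n)'+\kappa U-m(a+b+2\kappa)\,zG .
\end{gather*}
The coefficient of $z^{j+1}$ in $\tilde\tau$ is
$(j+2)t_{j+2}+(m-j)t_j\geq0$. So $\tau,\tilde\tau,G\in\cC$, and it
remains to prove that $B\in\cC$.

Fix $k\geq1$ and write $[f]$ for the coefficient of $P_k'$ in $f$. Set
\[
 d=\tfrac12(a+b-\mu_k),\qquad X=a-d,\qquad Y=b-d,\qquad
 H=\frac{ab-d^2}{\mu_k}.
\]
With $W_0=(1-z^2)^{\nu-1/2}$, integration by parts gives
\[
 \int_{-1}^1(1-z^2)P_l'P_k'P_nW_0\,dz
 =\frac{\mu_l+\mu_k-\mu_n}{2}\int_{-1}^1P_lP_kP_nW_0\,dz .
\]
Hence $[P_l'P_n]=g_kX/\mu_k$, and likewise $[P_lP_n']=g_kY/\mu_k$. It
follows that $[U]=g_k(2H-d)$. The same identity with $k$ and $n$
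exchanged gives $[((1-z^2)G)']=g_kd$. By the Gegenbauer equation,
$((1-z^2)G)'=4\nu zG-U$, and so $[zG]=g_kH/(2\nu)$.

We may therefore assume $g_k>0$. Then $H\geq0$, because $zG\in\cC$.
Since $2\nu-m\geq\nu$ and $m\leq\kappa/\nu$,
\begin{align*}
 \frac{[B]}{g_k}
 &=ab-\kappa d+\frac{H}{2\nu}\big(2\kappa(2\nu-m)-m(a+b)\big)\\
 &\geq ab-\kappa d+\kappa H\Big(1-\frac{a+b}{2\nu^2}\Big).
\end{align*}
The last expression is affine in $\kappa$, and $0\leq\kappa\leq\nu^2$.
At $\kappa=0$ it is positive. At $\kappa=\nu^2$ it equals
\begin{equation}\label{eq:quad}
 \frac{bX^2+aY^2+2\nu^2XY}{2\mu_k}.
\end{equation}
From $k\geq l-n$ we obtain $X\geq(l-n)(l+2\nu)\geq0$ and
$Y\geq-n(l-n)$. Thus $Y\geq-nX/(2\nu)$, and
$2\nu^2XY\geq-\nu nX^2\geq-bX^2$. So \eqref{eq:quad} is nonnegative.
\end{proof}

We now write $z=\cos\theta$ and regard the $R_n$ as functions on
$[0,\pi]$. Then $T=\partial_\theta^2+(w'/w)\partial_\theta$, where
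$w=\sin^{2\nu}\theta/\tau(\cos\theta)^2$.

\begin{lem}\label{lem:concave}
The function $h=w'/w$ is strictly decreasing on $(0,\pi)$, and
$h(\pi-\theta)=-h(\theta)$.
\end{lem}

\begin{proof}
The symmetry holds because $\tau$ is even. By \eqref{eq:tau},
$u=w^{-1/2}$ satisfies
\[
 u''=Qu,\qquad Q=\frac{\nu(\nu+1)}{\sin^2\theta}-(\nu-m)^2>0 .
\]
For $v=u'/u=-h/2$ we have $v'=Q-v^2$. Thus $v'(\pi/2)>0$, and
$(u^2v')'=u^2Q'\geq0$ on $[\pi/2,\pi)$. So $v'>0$ there, and by symmetry
on all of $(0,\pi)$.
\end{proof}

The next proof is the hyperbolic maximum principle argument of Achour
and Trim\`eche \cite{AT}; see also \cite{BaH}. We give it in full because
we need the exact supports.

\begin{prop}\label{prop:prod}
There are probability measures $\sigma_{s,t}$, weakly continuous in
$(s,t)\in[0,\pi]^2$, such that $R_n(s)R_n(t)=\int R_n\,d\sigma_{s,t}$ for
all $n$, and
\[
 \supp\sigma_{s,t}=\big[\,|s-t|,\ \pi-|\pi-s-t|\,\big].
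\]
\end{prop}

\begin{proof}
For $f=\sum c_nR_n\in\cA_\tau$ let $V(s,t)=\sum c_nR_n(s)R_n(t)$. Since
$V(s,t)=V(t,s)=V(\pi-s,\pi-t)$, it is enough to treat the region
$0\leq t\leq s\leq\pi-t$. We have $V(s,0)=f(s)$, and with $N=w(s)w(t)$
the form $N(V_t\,ds+V_s\,dt)$ is closed.

Integrate this form around the triangle $\Delta$ with apex
$P=(s_0,t_0)$, $t_0>0$, and base vertices $P_\pm=(s_0\pm t_0,0)$. It
vanishes on the base and equals $\pm N\,dV$ on the other two sides.
Integration by parts gives
\begin{equation}\label{eq:mean}
 2N(P)V(P)=\int_{P_-}^PV\,dN+\int_{P_+}^PV\,dN .
\end{equation}
On the two open sides $dN=N\,(h(t)\pm h(s))\,dt$ and $t<s<\pi-t$. By
Lemma \ref{lem:concave}, \eqref{eq:mean} expresses $V(P)$ as an average
of $V$ over these sides, with a positive density.

Consider the lowest point of $\Delta$ at which $V|_\Delta$ is minimal.
Formula \eqref{eq:mean} with that point as apex shows that it lies on
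the base. The same holds for the maximum. So $V(P)$ lies between the
extrema of $f$ on $I=[s_0-t_0,s_0+t_0]$. By density, $f\mapsto V(P)$ is
given by a probability measure $\sigma_P$ on $I$, weakly continuous in
$P$.

Formula \eqref{eq:mean} now extends to all continuous $f$. It shows that
$\supp\sigma_{P'}\subset\supp\sigma_P$ for every $P'$ on the two closed
sides. Apply this to $P'=(s_0-t_0+t,t)$ with $0<t\leq t_0$, and then to
the right base vertex of $P'$. We find
$s_0-t_0+2t\in\supp\sigma_P$, so the support is all of $I$.
\end{proof}

\section{The Sturm--Liouville equation of a strong hypergroup}
\label{sec:SL}

Let $K=[0,1]$ or $[0,\infty)$ be a strong hypergroup with identity $0$,
and write $U_tf(x)=\int f\,d(\delta_t*\delta_x)$. As in \cite{CS1,CS2},
the differential operator will arise from $U_t$ as $t\to0$. Here the
necessary regularity has to be proved.

By continuity of supports, $U_tf(x)\geq f(x)$ for all small $t$ if $f$
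has a local minimum at $x$. Consequently:
\begin{itemize}
\item[($*$)] If $f$ is continuous and for each $y\in[0,x)$ there are
arbitrarily small $t$ with $U_tf(y)<f(y)$, then $f$ is strictly
decreasing on $[0,x]$.
\end{itemize}
Indeed, for $y\leq x$ the minimum of $f$ on $[0,y]$ is attained only at
$y$.

Fix a character $\psi\neq1$ and put $\rho=1-\psi$.

\begin{lem}\label{lem:lambda}
The limit $\lambda(\chi)=\lim_{t\to0}(1-\chi(t))/\rho(t)$ exists,
uniformly on compact subsets of $\hK$, and $0<\lambda(\chi)<\infty$ for
$\chi\neq1$.
\end{lem}

\begin{proof}
Let $\chi\neq1$. The set $\{\chi=1\}$ is a proper closed subhypergroup
of the connected space $K$, so it has empty interior by (H2). Since
$U_t\chi=\chi(t)\chi$, statement ($*$) shows that $\chi$ is strictly
decreasing near $0$. In particular $\rho(t)>0$ for small $t>0$.

Let $r\in[0,\infty]$ be the limit of the quotient along a sequence
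$t_j\to0$. Let $x>0$ be such that $\chi,\psi>0$ on $[0,x]$, and let
$c_-$ and $c_+$ be the minimum and maximum of $\chi/\psi$ there. Then
($*$) applies to $\chi-c\psi$ for every real $c<rc_-$, and to
$c\psi-\chi$ for every $c>rc_+$. Hence
\[
 rc_-\leq\frac{1-\chi(x)}{\rho(x)}\leq rc_+ .
\]
So $0<r<\infty$. As $x\to0$ we have $c_\pm\to1$, uniformly for $\chi$
in a compact set, by equicontinuity.
\end{proof}

Thus $\lambda$ is continuous, and a change of $\psi$ only rescales it.
Let $\cA$ be the space of functions $f=\int\chi\,d\sigma(\chi)$, with
$\sigma$ a real measure of compact support on $\hK$. It is an algebra
because $K$ is strong. For compact $K$ it is the linear span of the
characters. Define $L:\cA\to\cA$ by
\[
 Lf=\lim_{t\to0}\frac{U_tf-f}{\rho(t)}
   =-\int\lambda(\chi)\,\chi\,d\sigma(\chi),
\]
and let $\Gamma(f,g)=\frac12(L(fg)-fLg-gLf)\in\cA$ be the usual carr\'e
du champ. With $\Gamma(f)=\Gamma(f,f)$ we have
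\begin{equation}\label{eq:Gamma}
 2\Gamma(f)(x)=\lim_{t\to0}\frac1{\rho(t)}
 \int\big(f(y)-f(x)\big)^2\,d(\delta_t*\delta_x)(y)\geq0 .
\end{equation}
Both limits are uniform on $K$. We also note:
\begin{itemize}
\item[($**$)] If $\sigma\neq0$ is a finite positive measure on $K$ with
$\supp\sigma\neq K$, then $\int L\chi\,d\sigma\neq0$ for some character
$\chi$.
\end{itemize}
Otherwise $\sigma$ annihilates every $\chi\neq1$. By (H2) it is then
translation invariant, which contradicts (H1).

For $f\in\cA$ and $x$ in the interior $K^\circ$, define
\[
 F_f(x)=\int_{[0,x)}Lf\,d\omega .
\]

\begin{lem}\label{lem:flux}
$F_{fg}=fF_g+gF_f$ for all $f,g\in\cA$.
\end{lem}

\begin{proof}
Since $F_1=0$, by polarization it suffices to show that $f(x)=0$ implies
$F_{f^2}(x)=0$. By ($**$) there is $h\in\cA$ with $h(x)=0$ and
$Lh(x)>0$. Near $x$ the function $h$ has no local maximum, and hence it
has at most two zeros. So $r=|f|+|h|$ is positive on some $[x',x)$.

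For $0<\epsilon<r(x')/3$ let $\eta_\epsilon$ equal $1$ on $[0,x']$,
$\min\{1,(r/\epsilon-1)_+\}$ on $[x',x]$, and $0$ beyond $x$. By (H1),
\[
 \int\eta_\epsilon\,(U_t(f^2)-f^2)\,d\omega
 =-\frac12\iint\Delta\eta_\epsilon\;\Delta(f^2)\,
   (\delta_t*\delta_y)(dy')\,\omega(dy),
\]
where $\Delta f=f(y')-f(y)$. For small $t$, the integrand vanishes unless
both $y$ and $y'$ lie in
$Z_\epsilon=\{y\in[x',x]\mid0<r(y)\leq3\epsilon\}$. There its modulus is
at most
\[
 \epsilon^{-1}(|\Delta f|+|\Delta h|)\cdot6\epsilon|\Delta f|
 \leq9\big((\Delta f)^2+(\Delta h)^2\big).
\]
Dividing by $\rho(t)$ and using \eqref{eq:Gamma}, we get
\[
 \Big|\int\eta_\epsilon L(f^2)\,d\omega\Big|
 \leq9\int_{Z_\epsilon}\big(\Gamma(f)+\Gamma(h)\big)\,d\omega .
\]
As $\epsilon\to0$, the sets $Z_\epsilon$ decrease to the empty set and
$\eta_\epsilon\to1_{[0,x)}$.
\end{proof}

\begin{prop}\label{prop:SL}
The measure $\omega$ has no atoms. There is an atomless positive measure
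$S$ of full support on $K^\circ$ such that, for all $f\in\cA$,
\begin{equation}\label{eq:string}
 df=F_f\,dS,\qquad dF_f=Lf\,d\omega,\qquad
 \Gamma(f)\,d\omega=F_f^2\,dS .
\end{equation}
On an interval where $F_g\neq0$ we have $\Gamma(g)>0$, every $f\in\cA$
is a $C^2$ function of $g$, and
\begin{equation}\label{eq:chain}
 Lf=\Gamma(g)f_{gg}+(Lg)f_g,\qquad\Gamma(f)=\Gamma(g)f_g^2 .
\end{equation}
Let $x_*$ be an endpoint of $K$ and let $Lg(x_*)\neq0$. Then $F_g\neq0$
near $x_*$, and
\begin{equation}\label{eq:end}
 \lim_{x\to x_*}f_g=\frac{Lf(x_*)}{Lg(x_*)},\qquad\Gamma(f)(x_*)=0 .
\end{equation}
Finally, the $\omega$-mass $M_*(x)$ of the interval between $x_*$ and
$x$ is $S$-integrable near $x_*$.
\end{prop}

\begin{proof}
Let $x_0\in K^\circ$. By ($**$), the linear forms $g\mapsto F_g(x_0)$ and
$g\mapsto F_g(x_0+)$ are nonzero. So there is $g$ with $|F_g|$ bounded
below on an open interval $I\ni x_0$. On $I$ we have $g=F_{g^2}/(2F_g)$
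and $f=(F_{fg}-gF_f)/F_g$. Hence every $f\in\cA$ has bounded variation
there.

Differentiating $F_{f^2}=2fF_f$, with $f$ continuous, gives
$F_f\,df=\Gamma(f)\,d\omega\geq0$. Thus
$(F_f+sF_g)(df+s\,dg)\geq0$ for all rational $s$. Take densities with
respect to $|df|+|dg|$. Almost everywhere, the second factor must vanish
at the value of $s$ where the first changes sign. This yields
\[
 df=\frac{F_f}{F_g}\,dg=\frac{F_f}{F_g^2}\,\Gamma(g)\,d\omega .
\]
For $f=\Gamma(g)$ this reads $d\Gamma(g)=k\,\Gamma(g)\,d\omega$ with $k$
bounded. The measure $\Gamma(g)\,d\omega=F_g\,dg$ has no atoms, so here
$\omega$ may be replaced by its continuous part $\omega_c$. Therefore
$\Gamma(g)=\Gamma(g)(x_0)\exp\int_{x_0}^xk\,d\omega_c$. If this vanished,
all of $\cA$ would be constant on $I$, contrary to (H2). So
$\Gamma(g)>0$, and $\omega$ has no atoms in $I$.

Put $dS=dg/F_g$. Then \eqref{eq:string} holds, which shows that $S$ does
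not depend on $g$. Differentiating $f_g=F_f/F_g$ gives \eqref{eq:chain}.

At an endpoint, ($**$) provides $g$ with $Lg(x_*)\neq0$. We have
$F_f/M_*\to\pm Lf(x_*)$, where $M_*$ includes a possible atom at $x_*$.
(At a right endpoint we use $\int Lf\,d\omega=0$.) This gives the limit
in \eqref{eq:end}. It also gives $M_*\,dS\leq C|dg|$, with $g$ monotone
and bounded. By that limit, $f\mapsto Lf(x_*)$ obeys the Leibniz rule,
so $\Gamma(f)(x_*)=0$. Hence $\Gamma(g)=O(|g-g(x_*)|)$. If $\omega$ had
an atom at $x_*$, then $|F_g|$ would be bounded below, and
$d\omega=F_g\,dg/\Gamma(g)$ would have infinite mass near $x_*$. So there
is no such atom.
\end{proof}

Put $M(x)=\omega([0,x])$ and $u(x)=\int_0^xM\,dS$. The Volterra equation
\begin{equation}\label{eq:volterra}
 \Phi(x,\lambda)=1-\lambda\int_0^x\Big(\int_0^y\Phi(\cdot,\lambda)\,
 d\omega\Big)dS(y)
\end{equation}
has a unique continuous solution $\Phi=1-\lambda u+\cdots$. It is entire
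in $\lambda$, the $n$-th term being bounded by $|\lambda u|^n/n!$. By
\eqref{eq:string}, $\chi=\Phi(\cdot,\lambda(\chi))$. In particular,
distinct characters have distinct eigenvalues.

\begin{lem}\label{lem:var}
The number $\gamma=L\Gamma(\psi)(0)$ is positive. Under the probability
measure $\delta_{\chi_1}*\delta_{\chi_2}$, the function $\lambda$ has
mean $\lambda(\chi_1)+\lambda(\chi_2)$ and variance
$2\gamma\lambda(\chi_1)\lambda(\chi_2)$.
\end{lem}

\begin{proof}
Since $L\rho(0)=1$, \eqref{eq:end} gives $Lf(0)=f_\rho(0)$. Divide
$\Gamma(\chi_1,\chi_2)=\Gamma(\psi)(\chi_1)_\rho(\chi_2)_\rho$ by $\rho$
and let $\rho\to0$. We find
$L\Gamma(\chi_1,\chi_2)(0)=\gamma\lambda(\chi_1)\lambda(\chi_2)$. Now
$L'=L+\lambda(\chi_1)+\lambda(\chi_2)$ maps $\chi_1\chi_2$ to
$2\Gamma(\chi_1,\chi_2)$. Evaluating $L'(\chi_1\chi_2)$ and
$L'^2(\chi_1\chi_2)$ at $0$ gives the mean and the variance. For
$\delta_\psi*\delta_\psi$ the mean is $2$, while the support contains
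the character $1$, where $\lambda=0$. So $\gamma>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection*{Forward statement}
Define $\delta_s*\delta_t=\sigma_{s,t}$ by Proposition \ref{prop:prod}.
Commutativity and associativity can be tested on the $R_n$, whose span
is dense. The other axioms follow from the formula for the supports. The
$R_n$ are characters, and testing on them shows that $W\,dz$ is a Haar
measure. They are complete, so by (H3) there are no other characters.
Proposition \ref{prop:lin} and the normalization $R_n(1)=1$ say that the
discrete set $\{R_n\}$ is a hermitian hypergroup.

The $R_{2n}$ span the even part of $\cA_\tau$, and they form a
subhypergroup of $\{R_n\}$. Fold $[0,\pi]$ onto $[0,\pi/2]$. For
$s,t\leq\pi/2$ the image of $\sigma_{s,t}$ gives a product formula for
the $R_{2n}$, with support $[|s-t|,\min(s+t,\pi/2)]$. So we again have a
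strong hypergroup. In the variable $2z^2-1$ its weight has the form
\eqref{eq:W}, with $\alpha=\nu-1/2$, $\beta=-1/2$ and $\tau$ of degree
$m/2$. The degrees of its characters are $0,m/2+1,m/2+2,\dots$.

An isomorphism between $X$-Jacobi hypergroups of any codimensions
identifies the algebras spanned by the characters, when these are
strong. It therefore preserves their common integral closure $\R[z]$,
and so it is an affine map. As it preserves $[-1,1]$ and fixes $1$, it is
the identity, and the two weights are proportional. The weights above
are not proportional to one another or to a Jacobi weight.

\subsection*{Converse statement for a compact interval}
Let $K=[0,1]$ and $\omega(K)=1$. We proceed in six steps.

\smallskip\noindent\emph{Step 1. The spectrum and the first character.}
Bessel's inequality for $1_{[0,x]}-M(x)$ gives
\[
 \sum_{\chi\neq1}\frac{F_\chi(x)^2}{\lambda(\chi)^2\|\chi\|^2}
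 \leq M(x)\big(1-M(x)\big).
\]
By \eqref{eq:string}, the $F_\chi$ are orthogonal in $L^2(S)$, with
squared norms $\lambda(\chi)\|\chi\|^2$. Integrating and using
Proposition \ref{prop:SL}, we get
\begin{equation}\label{eq:trace}
 \sum_{\chi\neq1}\frac1{\lambda(\chi)}\leq\int M(1-M)\,dS<\infty .
\end{equation}
We can thus list the characters as $\phi_0,\phi_1,\dots$, with
eigenvalues $0=\lambda_0<\lambda_1<\cdots$. From now on we take
$\psi=\phi_1$, so that $\lambda_1=1$.

The function $\psi$ is strictly monotone. To see this, let
$f(x)=\int_0^x|F_\psi|\,dS$, a bounded function. Integration by parts
gives $\lambda_k\int f\phi_k\,d\omega=\int|F_\psi|F_{\phi_k}\,dS$. By
Bessel's inequality in $L^2(S)$,
\[
 \sum_{k\geq1}\lambda_k\frac{\langle f,\phi_k\rangle^2}{\|\phi_k\|^2}
 \leq\int F_\psi^2\,dS=\|\psi\|^2 .
\]
So the variance of $f$ is at most that of $\psi$. But
$|f(x)-f(y)|\geq|\psi(x)-\psi(y)|$ for all $x,y$. Equality must hold
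everywhere, and $\psi$ is monotone. If $\psi$ were constant on an
interval, then $F_\psi$ and $\psi=-L\psi$ would vanish there. Uniqueness
for the linear system \eqref{eq:string} would give $\psi\equiv0$.

\smallskip\noindent\emph{Step 2. Analyticity.}
Near an interior point, ($**$) gives a character $g$ with $F_g\neq0$.
Let $y$ be any finite vector of characters which includes those occurring
in $\Gamma(g)$, so that $\Gamma(g)=c\cdot y$ for a constant vector $c$.
Let $\Lambda$ be the diagonal matrix of their eigenvalues. By
\eqref{eq:chain},
\begin{equation}\label{eq:system}
 (c\cdot y)\,y_{gg}-\lambda(g)\,g\,y_g=-\Lambda y .
\end{equation}
Since $c\cdot y>0$, the vector $y$ is analytic in $g$. These charts give
$K^\circ$ an analytic structure for which every $f\in\cA$ is analytic.

Near $0$ take $g=\psi$, and put $Y_1=(y-y(0))/\rho$ and $Y_2=y_\rho$.
Both tend to $-\Lambda y(0)$ as $\rho\to0$. Also
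$\Gamma(\psi)=\rho\,c\cdot Y_1$, and $c\cdot Y_1\to\gamma>0$. The system
becomes
\[
 \rho\frac{dY_1}{d\rho}=Y_2-Y_1,\qquad
 \rho\frac{dY_2}{d\rho}
 =-\frac{(1-\rho)Y_2+\Lambda(y(0)+\rho Y_1)}{c\cdot Y_1}.
\]
The right side is analytic near the limiting point and vanishes there.
Its Jacobian $\mathsf J$ in $(Y_1,Y_2)$ at that point is triangular, with
eigenvalues $-1$ and $-1/\gamma$. No eigenvalue is a positive integer,
so the Briot--Bouquet theorem gives a solution analytic at $\rho=0$ with
the same limit.

The difference $Z$ of the two solutions tends to $0$ and satisfies
$\rho Z'=(\mathsf J+o(1))Z$. In a Euclidean norm adapted to $\mathsf J$,
$|Z|$ is nonincreasing for small $\rho>0$. Hence $Z=0$. Every character
is therefore an analytic function of $\psi$ at $\psi=1$.

\smallskip\noindent\emph{Step 3. Continuation beyond the identity.}
We write $\xi$ for the variable $\psi$ and continue the characters to
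$\xi>1$. (The points so obtained are positive, unbounded characters of
$\hK$ in the sense of \cite{V}.) Write
\[
 \psi^2=\sum_{k\in I}g_k\phi_k,\quad g_k>0,\qquad
 \Gamma(\psi)=-\xi^2E(\xi),
\]
with $I$ finite. Since $\gamma>0$, we have $E>0$ just to the right of
$1$. Let $(1,\xi_*)$ be the largest interval on which the $\phi_k$,
$k\in I$, continue analytically with $E>0$. Every character continues to
this interval as a solution of the linear equation
\begin{equation}\label{eq:euler}
 \xi^2E\,\phi_k''+\xi\phi_k'=\lambda_k\phi_k ,
\end{equation}
and all algebraic relations among the characters persist.

The function $v_k=\xi\phi_k'/\phi_k$ satisfies
\begin{equation}\label{eq:riccati}
 \xi v_k'=v_k-v_k^2+\frac{\lambda_k-v_k}{E},\qquad v_k(1)=\lambda_k .
\end{equation}
The right side increases strictly with $\lambda_k$, so the inequalities
$0=v_0<v_1<v_2<\cdots$ persist. In particular each $\phi_k$ stays
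positive. From $2\Gamma(\psi)=L(\psi^2)+2\psi^2$ we obtain
\[
 E=\frac12\sum_{k\in I}\pi_k\lambda_k-1,\qquad
 \pi_k=\frac{g_k\phi_k}{\xi^2}>0,\qquad\sum_{k\in I}\pi_k=1 .
\]
So $E$ is bounded above. It is also nondecreasing, because
\[
 \xi E'=\frac14\sum_{j,k\in I}\pi_j\pi_k
        (\lambda_j-\lambda_k)(v_j-v_k)\geq0 .
\]
Suppose that $\xi_*<\infty$. Then $E$ has a positive limit at $\xi_*$,
and by \eqref{eq:euler} the $\phi_k$ and $\phi_k'$ have finite limits.
The system \eqref{eq:system} is regular there, and its solution extends
beyond $\xi_*$. This is a contradiction.

Hence $\xi_*=\infty$, and $E$ tends to a limit $E_\infty\in(0,\infty)$.
Let $d_0=0$, and for $k\geq1$ let $d_k$ be the positive root of
\[
 E_\infty\,d(d-1)+d=\lambda_k .
\]
By \eqref{eq:riccati}, $0<v_k\leq\lambda_k$ for $k\geq1$. The right side
of \eqref{eq:riccati} converges to a quadratic in $v_k$ which is positive
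on $[0,d_k)$ and negative on $(d_k,\infty)$. Therefore $v_k\to d_k$, and
$\log\phi_k/\log\xi\to d_k$.

The $d_k$ increase strictly. So for a nonzero finite sum
$f=\sum c_k\phi_k$ with complex coefficients,
\[
 \deg f:=\max\{d_k\mid c_k\neq0\}
 =\lim_{\xi\to\infty}\frac{\log|f(\xi)|}{\log\xi}.
\]
It follows that $\cA_\C=\cA\otimes\C$ is an integral domain and that
$\deg(fg)=\deg f+\deg g$. Moreover $\deg\psi=1$ and
$\deg\Gamma(\psi)=2$.

\smallskip\noindent\emph{Step 4. The algebraic curve.}
By \eqref{eq:trace}, $\sum_{k\geq1}d_k^{-2}<\infty$. The elements of
degree at most $n$ therefore form a space of dimension $o(n^2)$. For
large $n$ the monomials $\psi^i\Gamma(\psi)^j$, $i,j\leq n$, are thus
linearly dependent. So $\cF=\R(\psi,\Gamma(\psi))$ is a finite extension
of $\R(\psi)$.

We view $\cF$ as a field of meromorphic germs at $\xi=1$. It is stable
under $\partial_\psi$, and so under
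$L=\Gamma(\psi)\partial_\psi^2-\psi\partial_\psi$. The eigenvalues are
distinct, so the $L$-invariant space $\cA\cap\cF$ is spanned by
characters. It contains $\R[\psi]$, which is dense in $C(K)$ by Step 1.
By orthogonality it contains every character. Thus $\cF$ is the field of
fractions of $\cA$.

Now $-\deg$ is a valuation of $\cF$ which extends the valuation of
$\R(\psi)$ at infinity. Its value group is therefore $\frac1N\Z$ for some
integer $N\geq1$. The $d_k$ form a semigroup which generates this group,
so they include all large multiples of $1/N$. In each class modulo $\Z$
choose the character of least degree. These $N$ characters are linearly
independent over $\C[\psi]$, and by induction on the degree they generate
$\cA_\C$ as a $\C[\psi]$-module.

Let $\Sigma$ be the compact Riemann surface of the field of fractions of
$\cA_\C$. The function $\psi$ has degree $N$ on $\Sigma$, and it has a
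pole of order $N$ at the point $\infty$ defined by $\deg$. This is
therefore its only pole. The elements of $\cA_\C$ are integral over
$\C[\psi]$, so they are holomorphic on $\Sigma\setminus\{\infty\}$.

\smallskip\noindent\emph{Step 5. Local exponents.}
The following analysis is of the kind used for apparent singularities in
\cite{DG,GGM}. Let $t$ be a local coordinate centred at a point of
$\Sigma\setminus\{\infty\}$, and write $L=p\,\partial_t^2+q\,\partial_t$.
Let $\mathcal O$ be the set of orders of vanishing at $t=0$ of nonzero
elements of $\cA_\C$. It is a semigroup which generates $\Z$, so it
contains all large integers. We have
\[
 Lt^n=i(n)\,t^{n-\delta}+\cdots,\qquad
 \delta=\max(2-\ord p,\,1-\ord q).
\]
Here $i$ is a polynomial with $i(0)=0$. Its degree is $2$ if
$\delta=2-\ord p$, and $1$ otherwise.

Suppose $\delta>0$, and apply $L$ repeatedly to an element of $\cA_\C$.
The order drops by $\delta$ at each step until it reaches a root of $i$,
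and it cannot become negative. So every class modulo $\delta$ contains a
root of $i$ lying in $\mathcal O$. In particular $\delta\leq\deg i$. We
conclude:
\begin{enumerate}
\item[(a)] $p$ has no pole.
\item[(b)] If $p(0)=0$, then $q$ has no pole.
\item[(c)] If $p(0)\neq0$, then $q/p=-2k/t+O(1)$ for an integer
$k\geq0$. The roots of $i$ are $0$ and $2k+1$, and $\mathcal O$ consists
of the even integers $\geq0$ and the odd integers $\geq2k+1$.
\end{enumerate}

By (a), the quadratic differential $d\psi^2/\Gamma(\psi)=dt^2/p$ has no
zero on $\Sigma\setminus\{\infty\}$. It has a double pole at $\infty$,
since $\deg\Gamma(\psi)=2$. Its divisor has negative degree, so $\Sigma$
has genus zero.

The functions on $\Sigma$ with at most a simple pole at $\infty$ and no
other pole form a two-dimensional space, stable under the conjugation of
$\cF\otimes\C$. Choose a nonconstant $z\in\cF$ in this space. Then
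$\cA\subset\R[z]$, and $\phi_k$ is a polynomial of degree $Nd_k$. These
degrees are distinct, and only finitely many degrees are absent.

From now on write $L=p(z)\partial_z^2+q(z)\partial_z$. By (a) and the
double pole at $\infty$, $p$ is a polynomial of degree exactly $2$. From
$L\psi=-\psi$ we see that the rational function $q$ is $O(z)$ at
infinity.

\smallskip\noindent\emph{Step 6. Identification of the weight.}
As a quotient of elements of $\cA$, the function $z$ is real and
meromorphic on $K^\circ$. Now $\psi$ is a polynomial in $z$, and it is
bounded and injective. So $z$ is bounded, analytic and injective. It
extends to a homeomorphism of $K$ onto a compact interval. After an
affine change, this interval is $[-1,1]$ and the identity is $z=1$.

Each chart $g$ of Step 2 is a polynomial in $z$, so $z$ is itself a
chart on $K^\circ$. By Proposition \ref{prop:SL}, on $(-1,1)$ the
function $p$ is positive, $q$ has no pole, and $d\omega=W\,dz$ with $W>0$
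and
\begin{equation}\label{eq:pearson}
 (pW)'=qW .
\end{equation}
Suppose $p(1)\neq0$. By (c) and \eqref{eq:pearson},
$W\sim C(1-z)^{-2k}$, and integrability forces $k=0$. Then (c) gives
$f\in\cA$ with $f'(1)\neq0$. So $\Gamma(f)=pf'^2$ does not vanish at $1$,
contrary to \eqref{eq:end}. The same argument applies at $-1$. After
multiplying $L$ by a positive constant, we have $p=1-z^2$.

By (b) and (c), $q/p$ has only simple poles, and it vanishes at infinity.
Its poles other than $\pm1$ are points $z_j\notin[-1,1]$, with residues
$-2k_j$ for integers $k_j\geq1$. The polynomial
$\tau=\prod(z-z_j)^{k_j}$ is real. By \eqref{eq:pearson}, $W$ has the
form \eqref{eq:W} up to a constant factor, with $\alpha,\beta>-1$ by
integrability, and $L=T$. Thus $K$ is an $X_m$-Jacobi hypergroup for some
$m$.

Suppose now that every $k_j$ equals $1$. By (c), every $f\in\cA$ has
$f'=\tau Q$ with $Q$ a polynomial, and for each $j$ there is an $f$ with
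$Q(z_j)\neq0$. Since $Tf\in\cA$, \eqref{eq:darboux} shows that $J\tau$
vanishes at every $z_j$. As $\deg J\tau\leq\deg\tau$, equation
\eqref{eq:tau} holds with $\deg\tau$ in place of $m$.

Let $f$ be a nonconstant character, with $Tf=-\lambda f$. By
\eqref{eq:darboux}, $(DQ)'=-(\lambda-\kappa)Q$. This is the Jacobi
equation with parameters $(\alpha+1,\beta+1)$. So $Q$ is a multiple of
some $P_n'$, $\lambda=\mu_n+\kappa$, and $f=-Tf/\lambda$ is a multiple of
$\hP_n$.

Finally, every $n\geq1$ occurs. Otherwise a primitive $h$ of $\tau P_n'$
would satisfy $\int(1-z^2)h'f'W\,dz=0$ for every character $f$. Then $h$
would be orthogonal to all nonconstant characters, and hence constant,
which it is not. In particular $m=\deg\tau$.

\subsection*{Converse statement for the half-line}
The character $1$ is not isolated in $\hK$. Otherwise, by (H3), it would
be an atom of the Plancherel measure. It would then belong to
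$L^2(\omega)$, contrary to (H1).

Choose $\chi_j\to1$ with $\chi_j\neq1$, and put
$\epsilon_j=\lambda(\chi_j)\to0$. Fix a character $\chi$ with eigenvalue
$\ell$, and let $\sigma_j$ be the image of
$\delta_{\chi_j}*\delta_\chi$ under $\lambda$. Then
\[
 \Phi(x,\epsilon_j)\Phi(x,\ell)=\int\Phi(x,\lambda)\,d\sigma_j(\lambda).
\]
The support of $\sigma_j$ shrinks to $\{\ell\}$. By Lemma \ref{lem:var},
its mean is $\ell+\epsilon_j$ and its variance is $2\gamma\ell\epsilon_j$.
Subtract $\Phi(x,\ell)$, divide by $\epsilon_j$, and use Taylor's
formula. In the limit we obtain
\[
 \gamma\lambda\,\Phi_{\lambda\lambda}+\Phi_\lambda+u(x)\Phi=0
\]
at $\lambda=\ell$. The eigenvalues $\ell$ accumulate at $0$, so this holds
for all $\lambda$. The entire solution with $\Phi(x,0)=1$ is
\[
 \Phi=j_\alpha\big(r\sqrt\lambda\big),\qquad
 \alpha=1/\gamma-1,\qquad r=2\sqrt{u(x)/\gamma}.
\]

Use $r$ to identify $K$ with an interval $[0,r_*)$. By analyticity again,
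\[
 \int j_\alpha\big(t\sqrt\lambda\big)\,d(\delta_r*\delta_s)(t)
 =j_\alpha\big(r\sqrt\lambda\big)\,j_\alpha\big(s\sqrt\lambda\big),
 \qquad\lambda\in\C .
\]
The exponential growth rates as $\lambda\to-\infty$ show that
$\max\supp(\delta_r*\delta_s)=r+s$. Hence $r_*=\infty$. The characters
are bounded, so $j_\alpha$ is bounded on $\R$, which means
$\alpha\geq-1/2$. The last formula determines the even moments of
$\delta_r*\delta_s$, and hence this measure. It is therefore the
Bessel--Kingman convolution. \qed

\section{Properties of the $X_m$-Gegenbauer hypergroups}\label{sec:prop}

\subsection{Eigenvalues and norms}
For $n\geq1$, the eigenvalue of $-T$ on $R_n$ is
$\mu_n+\kappa=(n+m)(n+2\nu-m)$. Integration by parts and
\eqref{eq:hPprop} give
\[
 \int_{-1}^1\hP_n^2\,W\,dz=\frac{n(n+2\nu)}{(n+m)(n+2\nu-m)}
 \int_{-1}^1P_n^2\,(1-z^2)^{\nu-1/2}\,dz .
\]

\subsection{Pontryagin duality}
\begin{prop}
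The characters of the dual hypergroup $\{R_n\}$ are exactly the maps
$R_n\mapsto R_n(z_0)$ with $z_0\in[-1,1]$.
\end{prop}

\begin{proof}
These maps are clearly characters. Conversely, a character of the dual
defines an algebra homomorphism $\cA_\tau\to\C$. Since $\R[z]$ is
integral over $\cA_\tau$, this homomorphism is evaluation at some
$z_0\in\C$. By \eqref{eq:hP},
\[
 R_n=\frac{\tau P_n+(1-z^2)\tau'P_n'/\mu_n}{\tau(1)P_n(1)} .
\]
Let $z_0\notin[-1,1]$. Then $P_n(z_0)/P_n(1)$ grows exponentially, and
$P_n'(z_0)/(nP_n(z_0))$ has a finite nonzero limit. By \eqref{eq:tau},
$\tau(z_0)$ and $\tau'(z_0)$ are not both zero. So $R_n(z_0)$ is
unbounded.
\end{proof}

\subsection{The first characters}
For $m=2$ we have $\tau=1+2(\nu-1)z^2$, and
\[
 R_0=1,\qquad R_1=\frac{2(\nu-1)z^3+3z}{2\nu+1},\qquad
 R_2=\frac{4\nu(\nu-1)z^4+4\nu z^2-1}{4\nu^2-1}.
\]
For $\nu=2$ the Haar measure is $(1-z^2)^{3/2}(1+2z^2)^{-2}\,dz$. In this
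case $R_4=(40z^6+12z^4-18z^2+1)/35$, and the first dual convolution is
\[
 R_1^2=\tfrac1{20}R_0+\tfrac{81}{100}R_2+\tfrac7{50}R_4 .
\]

\begin{thebibliography}{99}

\bibitem{AT} A. Achour and K. Trim\`eche, Op\'erateurs de translation
g\'en\'eralis\'ee associ\'es \`a un op\'erateur diff\'erentiel singulier
sur un intervalle born\'e, \emph{C. R. Acad. Sci. Paris S\'er. A}
\textbf{288} (1979), 399--402.

\bibitem{As} R. Askey, \emph{Orthogonal Polynomials and Special
Functions}, SIAM, Philadelphia, 1975.

\bibitem{BaH} D. Bakry and N. Huet, The hypergroup property and
representation of Markov kernels, in \emph{S\'eminaire de Probabilit\'es
XLI}, Lecture Notes in Math. \textbf{1934}, Springer, 2008, 295--347.

\bibitem{BH} W. R. Bloom and H. Heyer, \emph{Harmonic Analysis of
Probability Measures on Hypergroups}, de Gruyter, Berlin, 1995.

\bibitem{Bo} S. Bochner, \"Uber Sturm-Liouvillesche Polynomsysteme,
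\emph{Math. Z.} \textbf{29} (1929), 730--736.

\bibitem{CMS} W. C. Connett, C. Markett and A. L. Schwartz, Convolution
and hypergroup structures associated with a class of Sturm--Liouville
systems, \emph{Trans. Amer. Math. Soc.} \textbf{332} (1992), 365--390.

\bibitem{CS1} W. C. Connett and A. L. Schwartz, Product formulas,
hypergroups, and the Jacobi polynomials, \emph{Bull. Amer. Math. Soc.}
\textbf{22} (1990), 91--96.

\bibitem{CS2} W. C. Connett and A. L. Schwartz, Analysis of a class of
probability preserving measure algebras on compact intervals,
\emph{Trans. Amer. Math. Soc.} \textbf{320} (1990), 371--393.

\bibitem{DG} J. J. Duistermaat and F. A. Gr\"unbaum, Differential
equations in the spectral parameter, \emph{Comm. Math. Phys.}
\textbf{103} (1986), 177--240.

\bibitem{FJ} M. Feigin and D. Johnston, A class of Baker--Akhiezer
arrangements, \emph{Comm. Math. Phys.} \textbf{328} (2014), 1117--1157.

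\bibitem{FK} M. Flensted-Jensen and T. H. Koornwinder, Jacobi functions:
the addition formula and the positivity of the dual convolution
structure, \emph{Ark. Mat.} \textbf{17} (1979), 139--151.

\bibitem{GGM} M. \'A. Garc\'ia-Ferrero, D. G\'omez-Ullate and R. Milson,
A Bochner type characterization theorem for exceptional orthogonal
polynomials, \emph{J. Math. Anal. Appl.} \textbf{472} (2019), 584--626.

\bibitem{Ga1} G. Gasper, Linearization of the product of Jacobi
polynomials I, \emph{Canad. J. Math.} \textbf{22} (1970), 171--175.

\bibitem{Ga2} G. Gasper, Banach algebras for Jacobi series and
positivity of a kernel, \emph{Ann. of Math.} \textbf{95} (1972),
261--280.

\bibitem{GKM} D. G\'omez-Ullate, N. Kamran and R. Milson, An extended
class of orthogonal polynomials defined by a Sturm--Liouville problem,
\emph{J. Math. Anal. Appl.} \textbf{359} (2009), 352--367.

\bibitem{J} R. I. Jewett, Spaces with an abstract convolution of
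measures, \emph{Adv. Math.} \textbf{18} (1975), 1--101.

\bibitem{Ki} J. F. C. Kingman, Random walks with spherical symmetry,
\emph{Acta Math.} \textbf{109} (1963), 11--53.

\bibitem{Q} C. Quesne, Solvable rational potentials and exceptional
orthogonal polynomials in supersymmetric quantum mechanics,
\emph{SIGMA} \textbf{5} (2009), 084.

\bibitem{S} A. L. Schwartz, Classification of one-dimensional
hypergroups, \emph{Proc. Amer. Math. Soc.} \textbf{103} (1988),
1073--1081.

\bibitem{V} M. Voit, Positive characters on commutative hypergroups and
some applications, \emph{Math. Z.} \textbf{198} (1988), 405--421.

\bibitem{Z1} H. Zeuner, One-dimensional hypergroups, \emph{Adv. Math.}
\textbf{76} (1989), 1--18.

\bibitem{Z2} H. Zeuner, Duality of commutative hypergroups, in
\emph{Probability Measures on Groups X}, Plenum, New York, 1991,
467--488.

\end{thebibliography}
\end{document}
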